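\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Inner horizons of magnetic and dyonic black holes \\
in Born-Infeld electrodynamics with derivative corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the interior of static black holes in Einstein gravity coupled to Born-Infeld electrodynamics with the leading derivative correction of the open bosonic string. We prove the following. (i) A black hole with magnetic charge $Q$ has an inner horizon exactly when its mass lies between the extreme value and $\alpha Q^{3/2}+\beta Q^{1/2}$, with explicit $\alpha$ and $\beta$. For large $Q$ this range extends far from extremality. (ii) Every nonextreme magnetic black hole belongs to a family of asymptotically flat dyonic black holes. (iii) For almost every mass and magnetic charge, the dyons with small nonzero electric charge have no inner horizon, and their interior ends at a spacelike singularity. This includes near extreme black holes, which always have a Cauchy horizon when the correction is absent.
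\end{abstract}

\maketitle

\section{Introduction}

Born-Infeld (BI) electrodynamics \cite{BI} describes constant gauge fields in open string theory \cite{FT}. Its black holes have long been known to differ from the Reissner-Nordstr\"om solution, in that some of them have no inner horizon \cite{Demianski,Oliveira}. Hale, Hennigar and Kubiz\v{n}\'ak \cite{HHK} traced this to the finite self-energy of the field: the inner horizon is absent when the mass exceeds the self-energy. Russo and Townsend \cite{RT} completed the classification for all causal Lagrangians $L(F)$, including dyons. In these theories a Cauchy horizon remains for an open set of masses and charges, which contains the near extreme black holes.

The field of a black hole is not constant, so the derivative corrections to the BI action \cite{AT,Tseytlin} are relevant. Tamaki \cite{Tamaki} included the leading one and studied magnetic black holes. He proved that there is at most one inner horizon. From numerical solutions at one value of the charge, he concluded that it occurs only near extremality.

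Here we solve the magnetic problem exactly, and then add electric charge. The magnetic inner horizon turns out to survive far from extremality when the charge is large. However, it is a special feature of vanishing electric charge. Our main result, Theorem~\ref{dyon}, is that for almost all parameters an arbitrarily small electric charge removes it, near extremality as well. The reason is that the correction makes the radial electric field dynamical.

Added scalar fields are known to have a similar effect. Hartnoll, Horowitz, Kruthoff and Santos \cite{HHKS} found that a scalar generically replaces the Cauchy horizon by a collapse of the Einstein-Rosen bridge. Van de Moortel \cite{VdM} proved such a collapse for interior solutions, and An, Li and Yang \cite{ALY} excluded inner horizons for nonlinear electrodynamics with a charged scalar. Our treatment of the collapse follows the idea of Refs.~\cite{HHKS,VdM}. In our problem no field is added and there is no free scalar amplitude. The electric field is fixed by the charges, so we must construct the solution from infinity inward and prove that the mode which destroys the horizon is really present.

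\section{Model and Basic Equations}

We set $G=1$ and take
\begin{equation}
S=\frac1{4\pi}\int d^4x\sqrt{-g}\left[\frac R4+b(1-\Delta)-\kappa\left(F^2T_1+8T_2-4T_3\right)\right],
\qquad \kappa=\frac{1}{48\pi b^{3/2}},
\label{action}
\end{equation}
where $b>0$, $F^2=F_{ab}F^{ab}$, and
\begin{gather*}
\Delta^2=1+\frac{F^2}{2b}-\vartheta\,\frac{(F_{ab}{*F}^{ab})^2}{16b^2},\qquad
T_1=\nabla_aF_{mn}\nabla^aF^{mn},\\
T_2=F_{kl}F^{lm}\nabla_aF_{mn}\nabla^aF^{nk},\qquad
T_3=F_{la}F^{lb}\nabla_bF_{mn}\nabla^aF^{mn}.
\end{gather*}
The choice $\vartheta=0$ is the action of Ref.~\cite{Tamaki}, and $\vartheta=1$ gives the full BI determinant. We treat both. As in Ref.~\cite{Tamaki}, we regard (\ref{action}) as the exact action of the model.

The fields are static and spherically symmetric:
\begin{equation}
ds^2=-N^2f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad
F=EN\,dt\wedge dr+Q\sin\theta\,d\theta\wedge d\phi ,
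\end{equation}
with $Q>0$ and $f=1-2m/r$. We write $B=Q/r^2$ and $h=Nf$. Let $i,j,k$ refer to the $(t,r)$ plane and $I,J$ to the sphere, and let $\epsilon$ denote the two volume forms. The nonzero components of $\nabla F$ are
\[
\nabla_iF_{jk}=\epsilon_{jk}\partial_iE,\qquad
\nabla_iF_{IJ}=\epsilon_{IJ}\partial_iB,\qquad
\nabla_IF_{Jj}=\frac1r\left(B\epsilon_{IJ}\partial_jr+Eg_{IJ}\epsilon_{kj}\partial^kr\right).
\]
With $X=(\nabla r)^2/r^2$, they give
\begin{align*}
T_1&=-2(\nabla E)^2+(12B^2-4E^2)X,\\
T_2&=2E^2(\nabla E)^2+(10B^4-4B^2E^2+2E^4)X,\\
T_3&=2E^2(\nabla E)^2+(4B^4-12B^2E^2)X .
\end{align*}
Also $F^2=2(B^2-E^2)$ and $\Delta^2=1+(B^2-E^2)/b-\vartheta E^2B^2/b^2$.

We impose the relation between $EN$ and the electric potential by a Lagrange multiplier $q$. Varying the potential shows that $q$ is constant; it is the electric charge. The reduced Lagrangian is $N[m'-\rho-fD+\frac12fKE'^2]$, where $'=d/dr$ and
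\begin{equation}
\rho=br^2(\Delta-1)+qE,\qquad
D=\kappa(88B^4-16B^2E^2+24E^4),\qquad
K=8\kappa r^2(B^2-3E^2).
\label{coef}
\end{equation}
We regard these as functions of $(r,E)$ and denote partial derivatives by subscripts. The basic equations are
\begin{align}
N'/N&=(2D-KE'^2)/r, \label{eN}\\
(rh)'&=N(1-2\rho), \label{eh}\\
(hKE')'&=-N\rho_E-hD_E+\tfrac12hK_EE'^2 . \label{eE}
\end{align}
The angular Einstein equation follows from the Bianchi identity. For $E=0$ these are the equations of Ref.~\cite{Tamaki}, except that the coefficient there corresponds to 80 in place of 88. Our proofs use only that this number is positive.

At infinity we require $N\to1$, $m\to M$ and $E=O(r^{-2})$. The event horizon $r_+$ is the largest zero of $h$, and the black hole is nonextreme if this zero is simple. An inner horizon is a further Killing horizon inside it.

\section{Properties of magnetic black holes}

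For $q=0$ we may set $E=0$. We mark this solution by a subscript 0:
\[
\rho_0=\sqrt{b^2r^4+bQ^2}-br^2,\qquad D_0=\frac{88\kappa Q^4}{r^8},\qquad K_0=\frac{8\kappa Q^2}{r^2},\qquad N_0=e^{-22\kappa Q^4/r^8}.
\]
Integrating Eq.~(\ref{eh}) and imposing $rh_0=r-2M+o(1)$ at infinity, we obtain
\begin{equation}
rh_0=I(r)-2(M-M_*),\qquad I(r)=\int_0^rN_0(1-2\rho_0)\,dr,\qquad
M_*=\int_0^\infty\left[N_0\rho_0+\frac{1-N_0}2\right]dr .
\label{exact}
\end{equation}
The substitution $r=\sqrt Q\,x$ gives
\begin{equation}
M_*=\alpha Q^{3/2}+\beta Q^{1/2},\qquad
\alpha=\int_0^\infty e^{-22\kappa/x^8}\left(\sqrt{b^2x^4+b}-bx^2\right)dx,\qquad
\beta=\tfrac12\Gamma(\tfrac78)(22\kappa)^{1/8}.
\end{equation}
Without the correction, $M_*$ is the self-energy of Ref.~\cite{HHK}.

\begin{theorem}\label{mag}
If $4bQ^2\le1$, magnetic black holes exist exactly for $M>M_*$ and have one horizon. If $4bQ^2>1$, there is an extreme mass $M_e<M_*$. The black holes with $M_e<M<M_*$ have exactly one inner horizon, and those with $M\ge M_*$ have none. For fixed $b$ and $Q\to\infty$, one has $M_*/M_e\sim\alpha\sqrt Q$.
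\end{theorem}

\noindent{\it Proof.} The horizons are the positive roots of $I(r)=2(M-M_*)$. The function $\rho_0$ decreases strictly from $\sqrt b\,Q$ to 0. If $4bQ^2\le1$, then $I$ increases from 0 to $\infty$. If $4bQ^2>1$, then $I$ decreases from 0 to a negative minimum at
\[
r_e^2=Q^2-\frac1{4b},
\]
and then increases to $\infty$. This gives the count of horizons, with $M_e=M_*+I(r_e)/2$. Finally,
\[
M_e=\frac{r_e}2+\int_{r_e}^\infty\left[N_0\rho_0+\frac{1-N_0}2\right]dr=Q+O(1/Q),
\]
because $\rho_0=(Q^2/2r^2)[1+O(Q^{-2})]$ and $1-N_0\le22\kappa Q^4/r^8$ for $r\ge r_e$. \hfill$\square$

Thus the restriction to near extreme solutions seen in Ref.~\cite{Tamaki} does not extend to large charges. The exact solution also settles two other points raised there.

\begin{remark}
A horizonless solution with $m(0)=0$ exists if and only if $4bQ^2\le1$. It is unique and has $M=M_*$.
\end{remark}

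Indeed, for $M\ne M_*$, Eq.~(\ref{exact}) shows that $m$ diverges at the origin. For $M=M_*$ we have $f=I/(rN_0)$, which is everywhere positive exactly when $4bQ^2\le1$. Since $I'/(rN_0)'=(1-2\rho_0)/(1+2D_0)$, l'H\^opital's rule gives $f=O(r^8)$. This decay cancels the divergence of $D_0$, a possibility missed in Ref.~\cite{Tamaki}. The center is still singular, because the curvature $(1-f)/r^2$ diverges.

\begin{remark}
Higher corrections need not shrink the range of magnetic inner horizons. Add $-\lambda(F^2T_1)^2/576$ to the bracket in Eq.~(\ref{action}), with any $\lambda>0$. Then every nonextreme magnetic black hole with $4bQ^2>1$ has an inner horizon.
\end{remark}

In this case $m'=\rho_0+D_0f+\lambda Q^8f^2/r^{18}$. For $r_+>r_e$, the function $f$ stays in $(0,1)$ outside the horizon and $m$ converges. Inside, maximizing over $f$ gives
\[
rf'\le1-2\rho_0+\frac{(1+2D_0)^2r^{18}}{8\lambda Q^8}.
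\]
Hence $f$ cannot reach $-\infty$ at a positive radius. As $r\to0$, the right side tends to $1-2\sqrt b\,Q<0$, so $f$ must return to zero.

\section{Comparison of magnetic and dyonic black holes}

We label the nonextreme magnetic black holes by $(Q,r_+)$, with $2\rho_0(r_+)<1$. By Eq.~(\ref{exact}), $M$ is an analytic function of $r_+$ with positive derivative. We write $r_-$ for the inner horizon, when there is one.

\begin{theorem}\label{dyon}
Fix $b>0$ and $\vartheta\in\{0,1\}$.

(a) For every nonextreme magnetic black hole and all small $|q|$, there is an asymptotically flat black hole with the same $Q$ and $r_+$ and with electric charge $q$. It is analytic across the event horizon, and it is unique among solutions with $E$ small in the norm (\ref{norm}).

(b) There is a closed set $\Sigma$ of measure zero in the space of parameters $(Q,r_+)$ with the following property. For $(Q,r_+)\notin\Sigma$ there is $q_0>0$ such that the black holes with $0<|q|<q_0$ have no inner horizon. Their interior ends on a spacelike boundary, where the curvature or a derivative of $F$ diverges.

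(c) No black hole with $M>M_*$ belongs to $\Sigma$. If $\zeta=(4bQ^2-1)/(4bQ^2+1)$ is positive and
\begin{equation}
\zeta^{3-2\vartheta}<32\kappa b^2(1-\zeta)(1-\zeta^2),
\label{cond}
\end{equation}
then no black hole with this $Q$ and with $r_+$ sufficiently close to $r_e$ belongs to $\Sigma$.
\end{theorem}

The example $b=100$, $Q=0.1$, $\vartheta=0$ of Ref.~\cite{Tamaki} satisfies (\ref{cond}), which reads $27/125<128/(75\pi)$. The near extreme inner horizons of that example are therefore removed by any sufficiently small electric charge.

We prove the theorem in four steps. Throughout, $u=r^2E$ and $k=Q^2-3u^2$, so that $K=8\kappa k/r^2$.

\subsection{Existence}

Linearizing Eq.~(\ref{eE}) about the magnetic solution gives ${\cal L}E=qN_0$, where
\begin{equation}
{\cal L}E=-(h_0K_0E')'+N_0YE,\qquad Y=r^2Z+32\kappa B^2f_0,\qquad Z=(1+B^2/b)^{\vartheta-1/2}.
\label{lin}
\end{equation}
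For both values of $\vartheta$, the function $r^2Z$ has positive derivative. On $[r_+,\infty)$, the ratio $N_0Y/r^2$ is positive and tends to 1.

Put $\omega=1-r_+/r$. Let ${\cal X}$ be the Banach space of functions on $[r_+,\infty)$ such that $E$ and $\omega E'$ are $C^1$ and
\begin{equation}
\|E\|=\sup\left(r^2|E|+|E'|+r^{-2}|(\omega E')'|\right)<\infty .
\label{norm}
\end{equation}
Let ${\cal Y}$ be the space of bounded continuous functions on the same interval.

\begin{lemma}\label{inv}
The operator ${\cal L}:{\cal X}\to{\cal Y}$ is an isomorphism.
\end{lemma}

\noindent{\it Proof.} If ${\cal L}v\ge0$, then $v$ has no negative minimum at an interior point or at $r_+$. At such a point $h_0K_0v'$ would vanish and have negative derivative, so $v$ would decrease further. This maximum principle gives injectivity.

Now let $S\in{\cal Y}$ with $\sup|S|\le1$. For given $E(r_+)$, integrating ${\cal L}E=S$ twice from $r_+$ gives a Volterra equation with a unique solution. The homogeneous solution with $E(r_+)=1$ is increasing, so we can arrange $E(L)=0$ at any $L>r_+$. Comparison with a constant gives $|E|\le C$. Since ${\cal L}r^{-2}\to1$ at infinity, comparison with $Cr^{-2}$ then gives $|E|\le Cr^{-2}$. The constants do not depend on $L$. Letting $L\to\infty$ along a subsequence, we obtain a solution with the same bound.

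The equation now gives $|(h_0K_0E')'|\le C$, so $E'$ is bounded on compact intervals. For large $r$, the mean value theorem gives a point of $[r,r+r^{-2}]$ where $|E'|\le C$. Thus $|h_0K_0E'|\le Cr^{-2}$ at that point, and hence on the whole interval. It follows that $E'$ is bounded, and the equation bounds the last term of (\ref{norm}). \hfill$\square$

For small $(E,q)\in{\cal X}\times\mathbb R$, define $N$ by Eq.~(\ref{eN}) with $N(\infty)=1$, and $h$ by Eq.~(\ref{eh}) with $h(r_+)=0$. Since $N'/N=O(r^{-3})$ and $\rho=O(r^{-2})$, the metric is asymptotically flat with finite mass. The function $H=h/\omega$ is the average of $N(1-2\rho)$ over $[r_+,r]$. It is therefore bounded and continuous, and it is positive for small $(E,q)$. We have
\[
(hKE')'=KH(\omega E')'+KE'(h'-H\omega')+hE'(K_r+K_EE').
\]
Here $r^2K$, $K_r$, $K_E$, $\rho_E$, $D_E$ and $r^2\rho$ are analytic functions of the bounded quantities $u$ and $1/r$.

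Equation (\ref{eE}) is thus the zero set of an analytic map from a neighborhood of the origin in ${\cal X}\times\mathbb R$ to ${\cal Y}$. After rescaling $r$ by $r_+$, this map is also analytic in $(Q,r_+)$. By Lemma~\ref{inv} and the implicit function theorem, there is a unique small solution. It satisfies
\begin{equation}
E=qE_1+O(q^2),\qquad N=N_0+O(q^2),\qquad h=h_0+O(q^2),\qquad E_1={\cal L}^{-1}N_0 .
\label{expand}
\end{equation}

To cross the horizon, fix $E(r_+)$ and $N(r_+)$, and write Eq.~(\ref{eE}) as
\[
E'=\frac1{hK}\int_{r_+}^r\left(-N\rho_E-hD_E+\tfrac12hK_EE'^2\right)dr .
\]
The function $h$ has a simple zero at $r_+$. The unknown $E'$ enters the right side only through the integrals which define $E$, $N$ and $h$, or with the small factor $h$. The right side is therefore a contraction on a short interval, and also on holomorphic functions in a small disc around $r_+$. So the solution is analytic at $r_+$ and depends analytically on the data. In ingoing coordinates the metric is $-Nh\,dv^2+2N\,dv\,dr+r^2d\Omega^2$, which is regular there. This proves (a).

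By analytic dependence on the data, (\ref{expand}) also holds, with derivatives, on compact subintervals of $(r_-,r_+]$, or of $(0,r_+]$ if $M\ge M_*$.

\subsection{The electric field at the inner horizon}

Let $M_e<M<M_*$ and put $J=h_0K_0E_1'$, so that
\begin{equation}
J'=N_0(YE_1-1),\qquad J(r_+)=0 .
\label{J}
\end{equation}
The point $r_-$ is a regular singular point of ${\cal L}$, with exponents $0,0$. Hence, as $\eta\to0^+$,
\begin{equation}
E_1(r_-+\eta)=O(|\ln\eta|),\qquad J(r_-+\eta)=j+O(\eta|\ln\eta|)
\label{j}
\end{equation}
for some constant $j$. The function $E_1$ diverges logarithmically if $j\ne0$, and is analytic at $r_-$ if $j=0$.

\begin{lemma}\label{flux}
If (\ref{cond}) holds, then $j\ne0$ for all $r_+$ sufficiently close to $r_e$. For every $b$, the set of $(Q,r_+)$ with $j=0$ has measure zero.
\end{lemma}

\noindent{\it Proof.} We first use the exterior to find the sign of $J$ just inside $r_+$. For $r>r_+$ we have $Y(r)>Y(r_+)$. So $v=1/Y(r_+)-E_1$ satisfies ${\cal L}v>0$ there, and the maximum principle gives $v\ge0$. If $v(r_+)$ were zero, the leading Taylor term $c(r-r_+)^n$ of $v$ would have $c>0$ and $n\ge1$. This would make ${\cal L}v$ negative just outside $r_+$. Hence $v(r_+)>0$. By Eq.~(\ref{J}), $J'(r_+)<0$, so $J>0$ just inside the horizon.

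Suppose that $j=0$, and let $r_0\in[r_-,r_+)$ be the largest zero of $J$ below $r_+$. Near extremality, $f_0$ and $f_0'$ are small on $[r_-,r_+]$, so $Y$ and $Y'$ are positive there. Solving Eq.~(\ref{J}) for $E_1$ and differentiating, we find
\[
\left(\frac{J'}{N_0Y}\right)'+\frac{J}{|h_0|K_0}=\frac{Y'}{Y^2}>0 .
\]
Multiplication by $J$ and integration give
\begin{equation}
\int_{r_0}^{r_+}\frac{J^2}{|h_0|K_0}\,dr>\int_{r_0}^{r_+}\frac{J'^2}{N_0Y}\,dr .
\label{ineq}
\end{equation}

Put $\psi=(r-r_-)(r_+-r)$. Since $\psi''=-2$, expanding $\int(J'-J\psi'/\psi)^2dr\ge0$ gives the Hardy inequality
\[
\int_{r_0}^{r_+}J'^2dr\ge2\int_{r_0}^{r_+}\frac{J^2}{\psi}\,dr .
\]
As $r_+\to r_e$, we have $|f_0|=\frac12[f_e''+o(1)]\psi$ on $[r_-,r_+]$, where $f''_e=-2\rho_0'(r_e)/r_e$ by Eq.~(\ref{eh}). The functions $N_0$, $K_0$ and $Y$ tend uniformly to their extreme values. Thus (\ref{ineq}) is impossible near extremality if $Y<K_0f_e''$ at the extreme horizon. At that point
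\[
(1+B^2/b)^{-1/2}=\zeta,\qquad f_e''=4b(1-\zeta),\qquad \frac{Y}{K_0}=\frac{\zeta^{3-2\vartheta}}{8\kappa b(1-\zeta^2)},
\]
so this condition is exactly (\ref{cond}). The first statement follows.

Next we show that $j$ is analytic in $(Q,r_+)$. Let $\varphi$ be the solution of ${\cal L}\varphi=0$ which is analytic at $r_-$ and has $\varphi(r_-)=1$. Then $(\varphi J-h_0K_0\varphi'E_1)'=-N_0\varphi$. For any $r_1\in(r_-,r_+)$, this gives
\[
j=\left[\varphi J-h_0K_0\varphi'E_1\right]_{r=r_1}+\int_{r_-}^{r_1}N_0\varphi\,dr .
\]
The simple zero $r_-$, the Frobenius solution $\varphi$ and the function $E_1$ all depend analytically on the parameters. Hence so does $j$.

The domain of $j$ is $\{4bQ^2>1,\ r_e<r_+<r_*\}$, where $r_*$ is the positive zero of $I$. This domain is connected. Condition (\ref{cond}) holds when $4bQ^2$ is slightly above 1, so $j$ is not identically zero. Its zero set therefore has measure zero. \hfill$\square$

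We define $\Sigma$ as the union of the set $j=0$ and the curve $M=M_*$. It is closed and has measure zero, and (c) holds. It remains to prove (b).

\subsection{The interior for $M<M_*$}

The radius will cease to be monotonic, so we use the time $\sigma$ defined by $dr/d\sigma=h$. A dot denotes $d/d\sigma$. With $A=-Nh$, the interior metric is
\begin{equation}
ds^2=A(dt^2-d\sigma^2)+r^2d\Omega^2 .
\label{KS}
\end{equation}
We put $s=2\rho-1$ and $P=\sqrt K\,\dot E$, and define $W$ by
\begin{equation}
hW=As-P^2 .
\label{constraint}
\end{equation}
Equations (\ref{eN})--(\ref{eE}) and the derivative of (\ref{constraint}) become
\begin{align}
\dot r&=h,\qquad r\dot h=As-h^2,\qquad \frac{\dot A}{A}=\frac{W+(2D-1)h}r,\qquad \dot E=\frac P{\sqrt K},\label{s1}\\
\dot P&=\frac{A\rho_E-h^2D_E}{\sqrt K}-\frac{K_rhP}{2K},\label{s2}\\
\dot W&=A\left[\frac{(2D-1)s}r+2\rho_r\right]+\frac{Wh}r+\frac{2PhD_E}{\sqrt K}+\frac{K_rP^2}K .\label{s3}
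\end{align}
This system is analytic wherever $r$, $K$ and $\Delta$ are positive, including at $h=0$. By analyticity, its solution continues to satisfy (\ref{constraint}) and the full field equations.

Assume $j\ne0$, and put
\[
\varepsilon=|q|,\qquad w=N_0(r_-)[2\rho_0(r_-)-1]>0,\qquad p=|j|/\sqrt{K_0(r_-)}>0 .
\]
We choose a small $\eta>0$, write $\ell=|\ln\eta|$, and set $\sigma=0$ at $r=r_-+\eta$. We then take $\varepsilon$ small in terms of $\eta$. Below, the positive constants $c$ and $C$ are independent of $\eta$ and $\varepsilon$. By (\ref{expand}) and (\ref{j}), at $\sigma=0$,
\[
0<A\le C\eta,\qquad |h|\le C\eta,\qquad |u|\le C\varepsilon\ell,\qquad W=-w+O(\eta),\qquad |P|=\varepsilon[p+O(\eta\ell)].
\]

Let $[0,\bar\sigma)$ be the maximal interval on which $K>0$, $\Delta>0$ and
\begin{equation}
|r-r_-|<\delta,\qquad |h|<\delta,\qquad w/2<-W<2w,\qquad p/2<|P|/\varepsilon<2p .
\label{boot}
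\end{equation}
Because $K>0$, we have $|u|<Q/\sqrt3$. So $D$, $s$, $\rho_r$, $K$ and $K_r$ are bounded, and
\[
|D_E|\le C|u|,\qquad |\rho_E|\le C(\varepsilon+|u|)/\Delta .
\]
We fix $\delta<r_-/2$ so small that $|(2D-1)h|\le w/4$. Then Eqs.~(\ref{s1}) and (\ref{constraint}) give
\begin{equation}
0<A\le C\eta e^{-c\sigma},\qquad |h|\le C(A+\varepsilon^2).
\label{decay}
\end{equation}

We next bound the length of the interval. Let $\chi=\int_0^u(Q^2-3x^2)^{1/2}dx$. It is bounded, and $c|u|\le|\chi|\le C|u|$. By (\ref{s1}) and (\ref{decay}),
\[
\dot\chi=\frac{r^3P}{\sqrt{8\kappa}}+\frac{2\sqrt k\,uh}r=\frac{r^3P}{\sqrt{8\kappa}}+O(A|\chi|+\varepsilon^2).
\]
Gronwall's inequality gives $|u|\le C\varepsilon(\ell+\sigma)$. The error term is therefore $O(\varepsilon\eta\ell+\varepsilon^2)$, and $|\dot\chi|\ge c\varepsilon$. Thus $\chi$ is monotonic and $\bar\sigma\le C/\varepsilon$. The field $E$ is monotonic too, since $P\ne0$.

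The singular coefficients in Eqs.~(\ref{s2}) and (\ref{s3}) are controlled by $\Lambda=1/K+1/(\Delta\sqrt K)$. Using $u$ and $E$ as integration variables, we find
\[
\int_0^{\bar\sigma}\Lambda\,d\sigma\le\frac C\varepsilon\left(\int\frac{|du|}{\sqrt{Q^2-3u^2}}+\int\frac{|dE|}{\Delta}\right)\le\frac C\varepsilon .
\]
The last integral is bounded because $\Delta\ge1$ for $\vartheta=0$, and $\Delta\ge\sqrt{1-E^2/b}$ for $\vartheta=1$. For $\sigma\le c/\varepsilon$ with $c$ small, $u$ is small and $\Lambda\le C$. For larger $\sigma$, Eq.~(\ref{decay}) gives $A(\ell+\sigma)\le C\varepsilon\eta\ell$. Therefore
\[
\int_0^{\bar\sigma}A(\ell+\sigma)\Lambda\,d\sigma\le C\eta\ell .
\]

Equations (\ref{s1})--(\ref{s3}) and (\ref{decay}) now imply
\[
|\dot P|\le C\left[\varepsilon A(\ell+\sigma)+\varepsilon^3\right]\Lambda,\qquad
|\dot W|+|\dot r|\le C(A+\varepsilon^2)\Lambda .
\]
Hence $P/\varepsilon$, $W$ and $r$ have total variation $O(\eta\ell+\varepsilon)$, while $h=O(\eta+\varepsilon^2)$. For small $\eta$ and $\varepsilon$, no bound in (\ref{boot}) is approached. All variables have limits at $\bar\sigma$. The limit of $A$ is positive, since $\dot A/A$ is bounded and $\bar\sigma$ is finite. By maximality, $K$ or $\Delta$ tends to zero.

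If $K\to0$, then $(\nabla E)^2=-P^2/(AK)$ diverges, and so does $T_1$. Moreover,
\[
\frac{d^2\ln A}{d\sigma^2}=\frac{K_rP^2}{rK}+O(K^{-1/2}),\qquad K_r=-16\kappa\left(\frac{Q^2}{r^3}+3rE^2\right)<0 ,
\]
so the curvature of the $(t,\sigma)$ plane diverges. Otherwise $\Delta\to0$, which requires $\vartheta=1$ and $E^2\to b$. Then $\rho_E$ diverges, and so does $\ddot E$ by Eq.~(\ref{s2}).

In either case the solution ends on the spacelike boundary $\sigma=\bar\sigma$. Since $A>0$ up to this boundary, there is no inner horizon.

\subsection{The interior for $M>M_*$}

Here we must show that the electric charge does not create an inner horizon at small $r$. With $y=r^3E'$, Eqs.~(\ref{eh}) and (\ref{eE}) give
\begin{equation}
ru'=2u+y,\qquad
ry'=4u+6y+\frac{3uy(4u+y)}k-\frac Nh\left[(1-2\rho)y+\frac{r^6\rho_E}{8\kappa k}\right].
\label{small}
\end{equation}
Put $z^2=4u^2+y^2$ and $a=M-M_*>0$. By Eq.~(\ref{exact}), $rh_0\to-2a$ as $r\to0$.

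We start at a small radius $r_1$, take $|q|$ small in terms of $r_1$, and continue inward as long as
\begin{equation}
\Delta>0,\qquad z<\delta,\qquad rh<-a .
\label{boot2}
\end{equation}
For a small fixed $\delta$, we have $2D-KE'^2\ge D_0$. Also $N(r_1)\le2N_0(r_1)$, so Eq.~(\ref{eN}) gives $N\le2N_0^{1/2}$. In the region (\ref{boot2}), $|\rho|\le Cr^{-2}$ and $|\rho_r|\le Cr^{-3}$. By Eq.~(\ref{eh}), the change of $rh$ is at most $C\mu$, where
\[
\mu=\int_0^{r_1}r^{-2}N_0^{1/2}dr
\]
tends to zero with $r_1$.

To bound $z$, put $\gamma=r^8N/(8\kappa kh)$. Then $\gamma=O(r^9N)$, and its total derivative is $\gamma'=O(N)$. Using $E'\rho_E=d\rho/dr-\rho_r$ in Eq.~(\ref{small}), we obtain
\[
\frac d{dr}\left(\frac{z^2}2+\gamma\rho\right)=\frac{8u^2+8uy+6y^2+O(z^4)}r+O(r^{-2}N)\ge-Cr^{-2}N_0^{1/2}.
\]
The inequality holds for small $\delta$ because $8u^2+8uy+6y^2\ge z^2$. Hence, for $r<r_1$,
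\[
z^2(r)\le z^2(r_1)+C(\mu+r_1^7).
\]
Since $z(r_1)=O(q)$, the last two bounds of (\ref{boot2}) are never approached when $r_1$ and then $|q|$ are small. On $[r_1,r_+)$ we have $h<0$ by (\ref{expand}). So $h<0$ throughout the interior.

The solution continues until $r\to0$ or $\Delta\to0$. In the first case $f=h/N\to-\infty$, and the curvature $(1-f)/r^2$ diverges. In the second case $E''$ diverges by Eq.~(\ref{eE}). Either boundary lies at a finite value of $\sigma=\int dr/h$, and is therefore spacelike. This completes the proof of Theorem~\ref{dyon}. \hfill$\square$

\section{Conclusion and discussion}

For purely magnetic charge, the derivative correction moves the threshold for an inner horizon from the BI self-energy to $\alpha Q^{3/2}+\beta Q^{1/2}$. With a small electric charge the effect is much stronger. For almost all masses and magnetic charges there is no inner horizon, and by Eq.~(\ref{KS}) the interior has the causal structure of the Schwarzschild interior. Near extremality, this is impossible in the causal theories without derivative terms \cite{HHK,RT}.

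The result has several limits. It concerns the action (\ref{action}) taken as exact. The dynamical mode of $E$ has a kinetic term of ghost sign, and the derivative expansion is not controlled near the singularity. We therefore make no claim about the full string theory; Remark 2 shows that higher terms can change even the magnetic interior. For $M<M_*$ the singularity is weak, since the metric remains $C^1$ up to it. We have excluded smooth extensions, but have not studied weak solutions beyond it.

It remains open whether $j$ has any zeros, and what happens when the electric charge is comparable to the magnetic one. The dynamical stability of these black holes is also open.

\begin{thebibliography}{99}
\bibitem{BI} M. Born and L. Infeld, Proc. R. Soc. London A {\bf 144}, 425 (1934).
\bibitem{FT} E. S. Fradkin and A. A. Tseytlin, Phys. Lett. B {\bf 163}, 123 (1985).
\bibitem{Demianski} M. Demianski, Found. Phys. {\bf 16}, 187 (1986).
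\bibitem{Oliveira} H. P. de Oliveira, Class. Quantum Grav. {\bf 11}, 1469 (1994).
\bibitem{HHK} T. Hale, R. A. Hennigar and D. Kubiz\v{n}\'ak, {\it Excising Cauchy horizons with nonlinear electrodynamics}, arXiv:2506.20802.
\bibitem{RT} J. G. Russo and P. K. Townsend, {\it Black holes and causal nonlinear electrodynamics}, arXiv:2601.07789.
\bibitem{AT} O. D. Andreev and A. A. Tseytlin, Nucl. Phys. B {\bf 311}, 205 (1988).
\bibitem{Tseytlin} A. A. Tseytlin, {\it Born-Infeld action, supersymmetry and string theory}, arXiv:hep-th/9908105.
\bibitem{Tamaki} T. Tamaki, {\it Black hole solutions coupled to Born-Infeld electrodynamics with derivative corrections}, arXiv:gr-qc/0310099.
\bibitem{HHKS} S. A. Hartnoll, G. T. Horowitz, J. Kruthoff and J. E. Santos, {\it Gravitational duals to the grand canonical ensemble abhor Cauchy horizons}, arXiv:2006.10056.
\bibitem{VdM} M. Van de Moortel, {\it Violent nonlinear collapse in the interior of charged hairy black holes}, arXiv:2109.10932.
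\bibitem{ALY} Y.-S. An, L. Li and F.-G. Yang, {\it No Cauchy horizon theorem for nonlinear electrodynamics black holes with charged scalar hairs}, arXiv:2106.01069.
\end{thebibliography}

\end{document}
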